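\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cD{\mathscr{D}}
\def\cO{\mathscr{O}}
\def\cR{\mathscr{R}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\gr{\mathrm{Gr}}
\def\me{\widetilde\alpha}

\begin{document}

\title[Inversion of Adjunction via a double cover]
{Inversion of Adjunction for the minimal exponent via a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Q.~Chen's Inversion of Adjunction for the minimal
exponent of a local complete intersection. The strict inequality is deduced
from the Restriction Theorem, applied on a double cover branched along the
hypersurface.
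\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $f$ be a non-zero regular function on a smooth complex algebraic variety
$X$, with Bernstein--Sato polynomial $b_f(s)$. Following Saito~\cite{Sai94},
one writes the largest root of $b_f(s)/(s+1)$ as $-\me(f)$ and calls $\me(f)$
the \emph{minimal exponent} of $f$. Truncating it at $1$ gives the log
canonical threshold. Musta\c{t}\u{a} and Popa~\cite{MP20} proved the
Restriction Theorem, by which the minimal exponent at a point cannot increase
on passing to a smooth hypersurface through that point. Chen, Dirks,
Musta\c{t}\u{a} and Olano~\cite{CDMO} extended both the invariant and this
theorem to local complete intersections $Z\subset X$, for which the invariant
is written $\me(X,Z)$.

The purpose of this paper is to give a simpler proof of the following theorem
of Chen, whose point is that the final inequality is strict.

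\begin{thm}[{\cite[Theorem 1.1]{Chen}}]\label{thm:main}
Let $Z$ be a local complete intersection closed subscheme of a smooth
irreducible complex algebraic variety $X$, and let $H\subset X$ be a
hypersurface that does not contain any irreducible component of $Z$. Suppose
that $c\in\Q_{>0}$ satisfies
\[
\me(X\setminus H,Z\setminus H)>c
\quad\text{and}\quad
\me(X,Z\cap H)\geq c+1 .
\]
Then $\me(X,Z)>c$.
\end{thm}

Here $H$ may be singular, and neither $Z$ nor $H$ has to be reduced. For
integral $c$ the theorem has the following consequence.

\begin{thm}[{\cite[Theorem 1.2]{Chen}}]\label{thm:higher}
Let $D$ be an effective Cartier divisor on a complex local complete
intersection variety $Z$, and let $k\geq 0$ be an integer. If $D$ is
$k$-Du Bois and $Z\setminus D$ is $k$-rational, then $Z$ is $k$-rational.
\end{thm}

Several cases were known before~\cite{Chen}. For isolated hypersurface
singularities and smooth $H$, Loeser~\cite{Loe} and Dirks and
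Musta\c{t}\u{a}~\cite{DM} proved quantitative forms of
Theorem~\ref{thm:main}. Friedman and Laza~\cite{FL} proved
Theorem~\ref{thm:higher} for isolated singularities. Schwede~\cite{Sch}
treated $k=0$ with $Z\setminus D$ smooth, with no complete intersection
hypothesis. More recently, Kawakami and Witaszek~\cite{KW} showed that a
normal variety is $k$-rational along a normal $k$-rational prime Cartier
divisor; for complete intersections they refer to~\cite{Chen} for the
strongest results.

The only earlier proof of Theorem~\ref{thm:main} that we know is Chen's. It
uses semicontinuity to make $H$ smooth and the Thom--Sebastiani theorem to
make $c$ an integer, and then translates the problem into a case of
Theorem~\ref{thm:higher}. That case is proved with a new criterion for
$k$-rationality, duality for graded de Rham complexes, and a splitting
constructed on a log resolution.

Our proof needs none of these steps and treats all $c$ at once. One
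substitution reduces the theorem to a single function $f(w,x)$ and the
hypersurface $x=0$. Put $g(w,y)=f(w,y^2)$. Since $g$ and $f$ have the same
restriction to the branch divisor, the Restriction Theorem gives
$\me(g)\geq c$. Suppose for a moment that $c<1$. Then the multiplier ideal
$\mathcal J(g^c)$ is radical, and it is trivial where $y\neq0$, so it contains
$y$. Since $dx=2y\,dy$, this says that $\mathcal J(f^c)$ contains $1$, that
is, $\me(f)>c$. For general $c$ we run the same argument with the
$V$-filtration in place of multiplier ideals.

\subsection{Outline}
Section~\ref{sec:bg} states the results we quote. For
Theorem~\ref{thm:main} these are foundational facts on Hodge modules and
$V$-filtrations, and three properties of the minimal exponent
(Theorem~\ref{thm:known}), all three of which are inputs to~\cite{Chen} as
well. The two steps of the argument above are Lemmas~\ref{lem:radical}
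and~\ref{lem:descent}. In Section~\ref{sec:proof} we reduce
Theorem~\ref{thm:main} to a statement about one function
(Theorem~\ref{thm:function}) and deduce that statement from the two lemmas.

\subsection{Acknowledgement}
We borrow several ideas. The passage to a hypersurface by means of~\cite{CDMO}
is also made in~\cite{Chen}, where it is credited to Musta\c{t}\u{a}. Cyclic
covers branched along the divisor were used for isolated singularities by
Elduque and Musta\c{t}\u{a}~\cite{EM} and in~\cite{DM,FL}.
Lemma~\ref{lem:descent} is a $V$-filtration analogue, for a double cover, of
the theorem in~\cite{DM} on Hodge ideals under finite maps. We prove it by
projecting a functional equation onto a direct summand, as \`Alvarez Montaner,
Huneke and N\'u\~nez-Betancourt do in~\cite{AHN}. Lemma~\ref{lem:radical}
rests on a standard property of the lowest piece of a Hodge filtration;
compare the centers of minimal exponent of Schnell and Yang~\cite{SY}. Our
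contribution is the observation that these two facts together make the
Restriction Theorem strict.

\section{Background}\label{sec:bg}

Varieties are defined over $\C$, and $\cD$-modules are algebraic left
$\cD$-modules. In this section $X$ is a smooth irreducible variety.

\subsection{Mixed Hodge modules}
We use two facts from Saito's theory. Let $y\in\cO_X(X)$ define a smooth
hypersurface, and let $j$ be the inclusion of its complement.
\begin{enumerate}
\item[(a)] Mixed Hodge modules on $X$ form an abelian category, and their
morphisms are strict for the Hodge filtration $F$. For each mixed Hodge module
$M$, with underlying $\cD_X$-module $\cM$, the localization map
$\cM\to\cM[1/y]$ underlies a morphism $M\to j_*j^*M$ of mixed Hodge
modules~\cite{Sai90}.
\item[(b)] If $(\cN,F)$ underlies a mixed Hodge module supported on $\{y=0\}$,
then $y\cdot F_p\cN\subseteq F_{p-1}\cN$ for every
$p$~\cite[Lemme 3.2.6]{Sai88}.
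\end{enumerate}
The reason for (b) is that such a module is a filtered direct image from
$\{y=0\}$. Thus $F_p\cN$ is locally spanned by the sections $\partial_y^kv$
with $v\in F_{p-k}\cN$ and $yv=0$, and for these
$y\,\partial_y^kv=-k\,\partial_y^{k-1}v$.

\subsection{The minimal exponent}
A reference for the following material is~\cite[Sections 1 and 2]{CDMO}, whose
conventions we adopt. For non-zero $f\in\cO_X(X)$, the direct image of $\cO_X$
under the graph embedding of $f$ is
\[
B_f=\bigoplus_{q\geq0}\cO_X\,\partial_t^q\delta_f,
\qquad\text{filtered by}\qquad
F_pB_f=\bigoplus_{0\leq q\leq p}\cO_X\,\partial_t^q\delta_f .
\]
It is a module over $\cR_X=\cD_X\langle t,\partial_t\rangle$. For a function
$a$ and a vector field $\xi$ on $X$ we have
\begin{equation}\label{eq:action}
\begin{aligned}
\xi\cdot a\,\partial_t^q\delta_f
  &=\xi(a)\,\partial_t^q\delta_f-\xi(f)a\,\partial_t^{q+1}\delta_f,\\
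t\cdot a\,\partial_t^q\delta_f
  &=fa\,\partial_t^q\delta_f-qa\,\partial_t^{q-1}\delta_f .
\end{aligned}
\end{equation}

The Kashiwara--Malgrange filtration $(V^\lambda B_f)_{\lambda\in\Q}$ is a
decreasing, discrete filtration by $\cD_X$-submodules. It commutes with
restriction to open subsets and satisfies
$\partial_tV^\lambda\subseteq V^{\lambda-1}$. We write
$V^{>\lambda}=V^{\lambda+\epsilon}$ for $0<\epsilon\ll1$, and we give
$\gr_V^\lambda B_f=V^\lambda B_f/V^{>\lambda}B_f$ the filtration induced by
$F$. By the construction of vanishing cycles in~\cite{Sai88,Sai90}:
\begin{enumerate}
\item[(c)] For each $\lambda\in[0,1)\cap\Q$, the filtered module
$(\gr_V^\lambda B_f,F)$ is, up to a shift of $F$, a direct summand of the
filtered $\cD_X$-module underlying the mixed Hodge module of vanishing cycles
of $f$.
\end{enumerate}

The $V$-filtration can be described by functional equations. Suppose that $X$
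is affine, and identify sheaves with their global sections. Put
$s=-\partial_tt$ and $V^1\cR_X=\bigoplus_{m>n\geq0}\cD_X\,t^m\partial_t^n$.
For $u\in B_f$, the polynomials $b$ such that $b(s)u\in V^1\cR_X\cdot u$ form
a non-zero ideal of $\C[s]$. Its monic generator $b_u$ has rational roots, and
by~\cite{Sab} (see also~\cite[Section 2]{CDMO})
\begin{equation}\label{eq:sabbah}
u\in V^\lambda B_f
\iff \text{every root of $b_u$ is at most $-\lambda$}.
\end{equation}

We set $\me(f)=\infty$ if the hypersurface defined by $f$ is smooth or empty.
By a result of Saito~\cite[(1.3.8)]{Sai16} (see also~\cite[Section 2]{CDMO}),
for every integer $p\geq0$ and every rational $\lambda\in(0,1]$,
\begin{equation}\label{eq:weak}
\me(f)\geq p+\lambda\iff\partial_t^p\delta_f\in V^\lambda B_f .
\end{equation}
Applying this to $\lambda+\epsilon$, we get for every rational
$\lambda\in[0,1)$
\begin{equation}\label{eq:strict}
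\me(f)> p+\lambda\iff\partial_t^p\delta_f\in V^{>\lambda}B_f .
\end{equation}
If $f(P)=0$, then $\me_P(f)$ denotes the minimal exponent of $f$ on a
sufficiently small neighborhood of $P$, and $\me(f)$ is the minimum of these
numbers.

The invariant $\me(X,Z)$ of a local complete intersection is defined
in~\cite{CDMO} through the $V$-filtration of a system of local equations. It
is local on $X$: for a finite open cover, it is the minimum of its values on
the members of the cover. We do not need the definition, because part (ii) of
the next theorem determines the invariant.

\begin{thm}\label{thm:known}
Let $X$ be a smooth irreducible variety.
\begin{enumerate}
\item[(i)] \textup{(Restriction Theorem, \cite[Theorem E(1)]{MP20})} Let
$S\subset X$ be a smooth irreducible hypersurface and let $f\in\cO_X(X)$ with
$f|_S\neq0$. Then $\me_P(f)\geq\me_P(f|_S)$ at every zero $P\in S$ of $f$.
\item[(ii)] \textup{(\cite[Theorem 1.1]{CDMO})} Let
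$f_1,\dots,f_r\in\cO_X(X)$ define a subscheme $Z$ of pure codimension $r$.
Then $\me(X,Z)$ is the minimal exponent of $z_1f_1+\dots+z_rf_r$ on
$X\times(\A^r\setminus\{0\})$, where $z_1,\dots,z_r$ are the coordinates on
$\A^r$.
\item[(iii)] \textup{(\cite[Proposition 4.14]{CDMO})} For a local complete
intersection $Z\subset X$ of pure codimension, $\me(X,Z)-\dim X$ depends only
on the scheme $Z$.
\end{enumerate}
\end{thm}

\subsection{Higher Du Bois and higher rational singularities}
This subsection is needed only for Theorem~\ref{thm:higher}. A variety $Z$ is
\emph{$k$-Du Bois} if the maps $\Omega_Z^p\to\underline\Omega_Z^p$ to the
graded pieces of the Du Bois complex are isomorphisms for $p\leq k$. It is
\emph{$k$-rational} if the same holds for the maps
$\Omega_Z^p\to\mathbf R\mu_*\Omega^p_{\widetilde Z}(\log E)$. Here
$\mu\colon\widetilde Z\to Z$ is a resolution that is an isomorphism over the
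smooth locus, such that the reduced preimage $E$ of the singular locus is a
simple normal crossing divisor.

\begin{thm}[\cite{MP22,CDMO,CDM}]\label{thm:dictionary}
A local complete intersection $Z\subset X$ of pure codimension $r$ is
$k$-Du Bois exactly when $\me(X,Z)\geq k+r$, and $k$-rational exactly when
$\me(X,Z)>k+r$.
\end{thm}

\subsection{Two preparation lemmas}
The first lemma replaces the fact that the multiplier ideal of a log canonical
pair is radical.

\begin{lem}\label{lem:radical}
Let $g\in\cO_X(X)$ be non-zero and let $y\in\cO_X(X)$ define a smooth
hypersurface. Write $c\in\Q_{>0}$ as $p+\lambda$, with $p$ an integer and
$\lambda\in[0,1)$. If $\me(g)\geq c$ and $\me(g|_{y\neq0})>c$, then
\[
y\,\partial_t^p\delta_g\in V^{>\lambda}B_g .
\]
\end{lem}

\begin{proof}
First, $\partial_t^p\delta_g\in V^\lambda B_g$. For $\lambda>0$ this
is~\eqref{eq:weak}. For $\lambda=0$ we have $p\geq1$, so~\eqref{eq:weak} gives
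$\partial_t^{p-1}\delta_g\in V^1B_g$, and we apply $\partial_t$. Let
$u\in F_p\gr_V^\lambda B_g$ be the class of $\partial_t^p\delta_g$. We must
show that $yu=0$.

By~\eqref{eq:strict}, the section $u$ vanishes on $\{y\neq0\}$. Moreover, for
$0\leq q<p$ we have $\me(g)>q+\lambda$, so
$\partial_t^q\delta_g\in V^{>\lambda}B_g$, again by~\eqref{eq:strict}. Hence
$F_{p-1}\gr_V^\lambda B_g=0$.

By (c), after a Tate twist to absorb the shift, $(\gr_V^\lambda B_g,F)$ is a
direct summand of the filtered module $(\cM,F)$ underlying a mixed Hodge
module. By (a), the kernel $\cN$ of $\cM\to\cM[1/y]$, with the induced
filtration, underlies a mixed Hodge module supported on $\{y=0\}$. As
$u\in F_p\cN$, fact (b) gives
\[
yu\in F_{p-1}\cM\cap\gr_V^\lambda B_g=F_{p-1}\gr_V^\lambda B_g=0. \qedhere
\]
\end{proof}

The second lemma replaces the change of variables $dx=2y\,dy$. Its proof uses
no Hodge theory.

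\begin{lem}\label{lem:descent}
Let $W$ be a smooth irreducible variety, let $f(w,x)$ be a non-zero regular
function on $W\times\A^1$, and put $g(w,y)=f(w,y^2)$. For every integer
$p\geq0$ and every $\lambda\in\Q$,
\[
y\,\partial_t^p\delta_g\in V^\lambda B_g
\quad\Longrightarrow\quad
\partial_t^p\delta_f\in V^\lambda B_f .
\]
\end{lem}

\begin{proof}
The assertion is local on $W$, so we take $W$ affine and work with global
sections. Split $B_g$ into its even and odd parts, according to the parity in
$y$ of the coefficients of the $\partial_t^q\delta_g$. Since $g$ is even,
\eqref{eq:action} shows that $\cR_W=\cD_W\langle t,\partial_t\rangle$
preserves parity, while $y$ and $\partial_y$ reverse it. The map
\[
\rho\colon B_f\to B_g,\qquad
\rho\big(a(w,x)\,\partial_t^q\delta_f\big)=y\,a(w,y^2)\,\partial_t^q\delta_g,
\]
is an $\cR_W$-linear bijection onto the odd part. By~\eqref{eq:action} and the
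chain rule, every $v\in B_f$ satisfies
\begin{align*}
y^2\rho(v)&=\rho(xv),\\
y\partial_y\,\rho(v)&=\rho\big((1+2x\partial_x)v\big),\\
\partial_y^2\,\rho(v)&=\rho\big(2\partial_x(1+2x\partial_x)v\big).
\end{align*}
If $i+j$ is even, then $y^i\partial_y^j$ is a product of the operators $y^2$,
$y\partial_y$ and $\partial_y^2$. In that case there is therefore an operator
$Q_{ij}\in\C\langle x,\partial_x\rangle$ with
$y^i\partial_y^j\circ\rho=\rho\circ Q_{ij}$.

Now let $u=\partial_t^p\delta_f$, so that $\rho(u)=y\,\partial_t^p\delta_g$.
Write the functional equation of $\rho(u)$ as a finite sum
\[
b_{\rho(u)}(s)\,\rho(u)=\sum_{i,j\geq0}P_{ij}\,y^i\partial_y^j\,\rho(u),
\qquad P_{ij}\in V^1\cR_W .
\]
The left side is odd, so taking odd parts removes the terms with $i+j$ odd and
changes nothing else. Applying $\rho^{-1}$ then gives
\[
b_{\rho(u)}(s)\,u=\sum_{i+j\text{ even}}P_{ij}Q_{ij}\,u
\ \in\ V^1\cR_{W\times\A^1}\cdot u .
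\]
Thus $b_u$ divides $b_{\rho(u)}$, and the lemma follows
from~\eqref{eq:sabbah}.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\subsection{A reduction}
We derive Theorem~\ref{thm:main} from the following statement about one
function.

\begin{thm}\label{thm:function}
Let $W$ be a smooth irreducible variety and let $f(w,x)$ be a regular function
on $W\times\A^1$ whose restriction to $\{x=0\}$ is non-zero. If $c\in\Q_{>0}$
satisfies
\[
\me(f|_{x\neq0})>c\quad\text{and}\quad\me(f|_{x=0})\geq c,
\]
then $\me(f)>c$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Theorem~\ref{thm:function}]
The conclusion is local and holds on $X\setminus H$, so it is enough to prove
it near each point of $Z\cap H$. After shrinking $X$ around such a point, $Z$
has pure codimension $r$ and is defined by $f_1,\dots,f_r$, and $H$ is defined
by a function $h$. As $H$ contains no component of $Z$, the functions
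$h,f_1,\dots,f_r$ define $Z\cap H$ in pure codimension $r+1$.

Let $\Gamma\subset X\times\A^1$ be the graph of $h|_Z$, defined by
$h-x,f_1,\dots,f_r$. It has pure codimension $r+1$. The projection to $X$
identifies $\Gamma$ with $Z$, and $\Gamma\cap\{x\neq0\}$ with $Z\setminus H$.
Put $W=X\times(\A^{r+1}\setminus\{0\})$ and consider the function
\[
f=z_0(h-x)+z_1f_1+\dots+z_rf_r
\]
on $W\times\A^1$. Parts (ii) and (iii) of Theorem~\ref{thm:known} give
\begin{align*}
\me(f)&=\me(X\times\A^1,\Gamma)=\me(X,Z)+1,\\
\me(f|_{x\neq0})&=\me(X\setminus H,Z\setminus H)+1>c+1,\\
\me(f|_{x=0})&=\me(X,Z\cap H)\geq c+1 .
\end{align*}
Theorem~\ref{thm:function}, with $c+1$ in place of $c$, yields $\me(f)>c+1$.
By the first line, $\me(X,Z)>c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:function}}
Put $g(w,y)=f(w,y^2)$, and write $c=p+\lambda$ with $p$ an integer and
$\lambda\in[0,1)$.

On $\{y\neq0\}$ the map $(w,y)\mapsto(w,y^2)$ is \'etale, so the
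Bernstein--Sato functional equation of $f|_{x\neq0}$ pulls back to a
functional equation for $g|_{y\neq0}$. Hence
\[
\me(g|_{y\neq0})\geq\me(f|_{x\neq0})>c .
\]
On $\{y=0\}$ we have $g|_{y=0}=f|_{x=0}$ as functions on $W$, so
Theorem~\ref{thm:known}(i) gives $\me_P(g)\geq c$ at every zero $P$ of $g$ in
$\{y=0\}$. Together these bounds show that $\me(g)\geq c$.

Lemma~\ref{lem:radical} now gives $y\,\partial_t^p\delta_g\in V^{>\lambda}B_g$.
By Lemma~\ref{lem:descent}, applied with $\lambda+\epsilon$ for
$0<\epsilon\ll1$, it follows that $\partial_t^p\delta_f\in V^{>\lambda}B_f$.
By~\eqref{eq:strict}, this means that $\me(f)>c$. \qed

\subsection{Proof of Theorem~\ref{thm:higher}}
Near a point of $D$, embed $Z$ with pure codimension $r$ in a smooth
irreducible variety $X$, and lift an equation of $D$ to a function on $X$.
This function defines a hypersurface $H$ with $Z\cap H=D$, and $H$ contains no
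component of $Z$. The subscheme $D$ is a local complete intersection of pure
codimension $r+1$, so Theorem~\ref{thm:dictionary} turns the hypotheses into
\[
\me(X\setminus H,Z\setminus H)>k+r
\quad\text{and}\quad
\me(X,D)\geq k+r+1 .
\]
Theorem~\ref{thm:main} gives $\me(X,Z)>k+r$, and $Z$ is $k$-rational by
Theorem~\ref{thm:dictionary}. \qed

\begin{thebibliography}{CDMO24}

\bibitem[AHN17]{AHN}
J.~\`Alvarez Montaner, C.~Huneke and L.~N\'u\~nez-Betancourt,
\emph{$D$-modules, Bernstein--Sato polynomials and $F$-invariants of direct
summands}, Adv. Math. \textbf{321} (2017), 298--325.

\bibitem[Che25]{Chen}
Q.~Chen, \emph{Inversion of Adjunction for the minimal exponent},
Forum Math. Sigma \textbf{13} (2025), e92; arXiv:2402.10428.

\bibitem[CDM24]{CDM}
Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a},
\emph{The minimal exponent and $k$-rationality for local complete
intersections}, J. \'Ec. polytech. Math. \textbf{11} (2024), 849--873.

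\bibitem[CDMO24]{CDMO}
Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a} and S.~Olano,
\emph{$V$-filtrations and minimal exponents for local complete intersections},
J. Reine Angew. Math. \textbf{811} (2024), 219--256; arXiv:2208.03277.

\bibitem[DM23]{DM}
B.~Dirks and M.~Musta\c{t}\u{a},
\emph{Minimal exponents of hyperplane sections: a conjecture of Teissier},
J. Eur. Math. Soc. \textbf{25} (2023); arXiv:2008.10345.

\bibitem[EM21]{EM}
E.~Elduque and M.~Musta\c{t}\u{a},
\emph{On a conjecture of Teissier: the case of log canonical thresholds},
Sb. Math. \textbf{212} (2021); arXiv:2005.03803.

\bibitem[FL24]{FL}
R.~Friedman and R.~Laza,
\emph{The higher Du Bois and higher rational properties for isolated
singularities}, J. Algebraic Geom. \textbf{33} (2024); arXiv:2207.07566.

\bibitem[KW25]{KW}
T.~Kawakami and J.~Witaszek,
\emph{Inversion of adjunction for higher rational singularities},
arXiv:2510.11378.

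\bibitem[Loe84]{Loe}
F.~Loeser, \emph{Exposant d'Arnold et sections planes},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 485--488.

\bibitem[MP20]{MP20}
M.~Musta\c{t}\u{a} and M.~Popa,
\emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent},
Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[MP22]{MP22}
M.~Musta\c{t}\u{a} and M.~Popa,
\emph{Hodge filtration on local cohomology, Du Bois complex and local
cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[Sab87]{Sab}
C.~Sabbah, \emph{$\cD$-modules et cycles \'evanescents (d'apr\`es B.~Malgrange
et M.~Kashiwara)}, G\'eom\'etrie alg\'ebrique et applications III,
Travaux en Cours \textbf{24}, Hermann, Paris, 1987, 53--98.

\bibitem[Sai88]{Sai88}
M.~Saito, \emph{Modules de Hodge polarisables},
Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Sai90}
M.~Saito, \emph{Mixed Hodge modules},
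Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai94]{Sai94}
M.~Saito, \emph{On microlocal $b$-function},
Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[Sai16]{Sai16}
M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration},
arXiv:1612.08667.

\bibitem[SY23]{SY}
C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[Sch07]{Sch}
K.~Schwede, \emph{A simple characterization of Du Bois singularities},
Compos. Math. \textbf{143} (2007), 813--828.

\end{thebibliography}

\end{document}
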